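\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\ot}{OT}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the tower bound for order-type homogeneous point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point sequence in $\R^d$ is \emph{order-type homogeneous} if its $(d+1)$-tuples are all oriented alike. Let $\ot_d(n)$ be the least length that forces a sequence in general position to have such a subsequence with $n$ terms. Suk proved that $\ot_d(n)$ is at most a tower of height $d$ with $O(n)$ on top. We give a short, self-contained proof of this theorem, in the explicit form
$$\ot_d(n)\leq \twr_d(4(n-d))\qquad\text{for all } n>d\geq 2.$$
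The proof is a single induction that starts in dimension zero. Its only geometric ingredient is the multilinearity of the determinant.
\end{abstract}

\section{Introduction}

Geometric Ramsey theory begins with two theorems of Erd\H os and Szekeres \cite{es}.

\begin{theorem}\label{es1}
Every sequence of $(n-1)^2+1$ distinct real numbers has a monotone subsequence with $n$ terms.
\end{theorem}

\begin{theorem}\label{es2}
Among any $\binom{2n-4}{n-2}+1$ points in the plane, with distinct first coordinates and no three collinear, there are $n$ that lie on the graph of a convex or a concave function.
\end{theorem}

Both conclusions can be expressed through signs of determinants. For $p_0,\ldots,p_d\in\R^d$, put
$$[p_0,\ldots,p_d]=\det\begin{pmatrix}1&\cdots&1\\ p_0&\cdots&p_d\end{pmatrix}.$$
The sign of this number is the \emph{orientation} of $(p_0,\ldots,p_d)$. A sequence in $\R^d$ is in \emph{general position} if the determinants of its $(d+1)$-term subsequences are all nonzero, and it is \emph{order-type homogeneous} if they are all positive or all negative. As in \cite{em}, we write $\ot_d(n)$ for the least $N$ such that an order-type homogeneous subsequence with $n$ terms can be found in every sequence of $N$ points in general position in $\R^d$. Towers are given by $\twr_1(x)=x$ and $\twr_{k+1}(x)=2^{\twr_k(x)}$.

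Applying Theorem \ref{es1} and then Theorem \ref{es2} gives $\ot_2(n)\leq 2^{O(n)}$. In higher dimensions, Ramsey's theorem gives $\ot_d(n)\leq\twr_{d+1}(O(n))$, and the semi-algebraic Ramsey theorem of Conlon et al.\ \cite{cfpss} gives $\twr_d(n^{c_d})$. Suk \cite{suk} proved that $\ot_d(n)\leq\twr_d(O(n))$ for each fixed $d\geq2$. A matching lower bound $\twr_d(\Omega(n))$ is due to Eli\'a\v{s} and Matou\v{s}ek \cite{em} for $d=3$, and to B\'ar\'any, Matou\v{s}ek and P\'or \cite{bmp}, building on \cite{emrs}, for all $d$. The purpose of this note is to give a simpler proof of Suk's theorem, in the following explicit form.

\begin{theorem}\label{main}
For all $n>d\geq 2$, we have $\ot_d(n)\leq\twr_d(4(n-d))$.
\end{theorem}

The only earlier proof of the bound $\twr_d(O(n))$ that we know is Suk's, and it also yields $(4+o(1))n$ on top. It runs an Erd\H os--Rado selection process \cite{er}, controls the loss at each step by counting the cells of a hyperplane arrangement, and lowers the dimension by a central projection. Its base case rests on Theorems \ref{es1} and \ref{es2}. Our proof needs no selection process and no arrangements, and it produces the two Erd\H os--Szekeres theorems instead of assuming them.

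For special sequences there is another known route, through transitive colorings and monotone paths \cite{em,fpss,ms}. Chen and Pohoata \cite{cp} recently used it to obtain the bound $\twr_d(O(n))$ for sequences whose projection to $\R^{d-1}$ is already order-type homogeneous. This does not give Suk's theorem, since first passing to such a subsequence adds levels to the tower.

We replace each pair of points by its slope, which is a point of $\R^{d-1}$, and label each point by down-sets of labels of slopes. Both devices are borrowed. Chv\'atal and Koml\'os \cite{ck} generalized Theorem \ref{es2} by treating slopes as edge weights. The slope map in $\R^d$ was used for the lower bound by Eli\'a\v{s}, Matou\v{s}ek, Rold\'an-Pensado and Safernov\'a, and our Lemma \ref{slopes} is a one-step variant of one direction of \cite[Proposition 3.1]{emrs}. The identity behind it is a case of the Cauchy--Binet formula, of a kind familiar from Chebyshev systems \cite{ks}. The down-set labels are those of Moshkovitz and Shapira \cite{ms}, who extended Seidenberg's proof \cite{seid} of Theorem \ref{es1}. The same mechanism is used to color arc graphs \cite{he,pr,rtwz}. Our contribution is the observation that, once the problem is posed for all acyclic directed graphs, the two devices form a single induction step that applies to arbitrary points.

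\section{Proof of Theorem \ref{main}}

Call a sequence in $\R^d$ \emph{mixed} if one of its $(d+1)$-term subsequences has positive determinant and another has negative determinant. General position is not required here. A mixed sequence remains mixed under small perturbations. In the one-point space $\R^0$ every determinant equals $1$, so no sequence is mixed.

\begin{lemma}\label{slopes}
Let $d\geq1$, and let $(p_0,\ldots,p_r)$ be a mixed sequence in $\R^d$. Suppose that $p_j-p_{j-1}=t_j\cdot(1,q_j)$ for $1\leq j\leq r$, where $q_j\in\R^{d-1}$ and the numbers $t_j$ are all positive or all negative. Then $(q_1,\ldots,q_r)$ is mixed.
\end{lemma}

\begin{proof}
Let $i_0<\cdots<i_d$. Subtracting consecutive columns and expanding by multilinearity, we get
$$[p_{i_0},\ldots,p_{i_d}]=\det(p_{i_1}-p_{i_0},\ldots,p_{i_d}-p_{i_{d-1}})=\sum t_{j_1}\cdots t_{j_d}\,[q_{j_1},\ldots,q_{j_d}],$$
where the sum is over all $j_1,\ldots,j_d$ with $i_{k-1}<j_k\leq i_k$ for each $k$. In every term $j_1<\cdots<j_d$, and all products of $d$ of the $t_j$ have the same sign. The left side takes both signs as $i_0,\ldots,i_d$ vary, so the determinants on the right do too.
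\end{proof}

A \emph{down-set} in a partially ordered set $L$ is a subset $A$, possibly empty, such that $x\leq y\in A$ implies $x\in A$. Let $D(L)$ be the family of down-sets of $L$, ordered by inclusion. Fix an integer $m\geq1$ and define
$$L_0=\{1<2<\cdots<m-1\},\qquad L_d=D(L_{d-1})\times D(L_{d-1}),$$
where pairs are compared coordinatewise. In a directed graph, $uv$ denotes an edge from $u$ to $v$, and all paths are directed.

\begin{lemma}\label{labels}
Let $d\geq0$, let $G=(V,E)$ be a finite acyclic directed graph, and let $p:V\to\R^d$ send every path with $m+d$ vertices to a mixed sequence. Then there is a map $\lambda:V\to L_d$ such that $\lambda(w)\not\leq\lambda(v)$ for every edge $vw$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $G$ has no path with $m$ vertices, and we let $\lambda(v)$ be the largest number of vertices on a path ending at $v$.

Let $d\geq1$. After a small perturbation of $p$, the points $p(v)$ have distinct first coordinates. For each edge $uv$ we can then write
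$$p(v)-p(u)=t(uv)\cdot(1,q(uv)),\qquad t(uv)\neq0,\quad q(uv)\in\R^{d-1}.$$
The \emph{sign} of $uv$ is the sign of $t(uv)$. Let $H$ be the directed graph with vertex set $E$ that has an edge from $uv$ to $vw$ whenever these two have the same sign. Since $G$ is acyclic, so is $H$. A path of $H$ with $m+d-1$ vertices lists the edges of a path of $G$ with $m+d$ vertices, and these edges all have the same sign. By Lemma \ref{slopes}, $q$ sends it to a mixed sequence. Hence the induction hypothesis, applied to $H$ and $q$, gives a map $\mu:E\to L_{d-1}$ such that
\begin{equation}\label{mu}
\mu(vw)\not\leq\mu(uv)\quad\text{whenever $uv$ and $vw$ are edges of the same sign.}
\end{equation}
For $v\in V$ and $s\in\{+,-\}$, form the down-set
$$\lambda_s(v)=\{x\in L_{d-1}: x\leq\mu(uv)\text{ for some edge $uv$ of sign $s$}\},$$
and put $\lambda(v)=(\lambda_+(v),\lambda_-(v))\in L_d$. If $vw$ is an edge of sign $s$, then $\mu(vw)\in\lambda_s(w)$ by definition, while $\mu(vw)\notin\lambda_s(v)$ by \eqref{mu}. Therefore $\lambda(w)\not\leq\lambda(v)$.
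\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=n-d$. Suppose that $(p_1,\ldots,p_N)$ is in general position in $\R^d$ and has no order-type homogeneous subsequence with $n$ terms. Then all its $n$-term subsequences are mixed, so Lemma \ref{labels} applies to the graph on $\{1,\ldots,N\}$ with edges $ij$ for all $i<j$. Any two vertices are adjacent and so receive different labels. Thus $N\leq|L_d|$, which shows that
\begin{equation}\label{bound}
\ot_d(n)\leq|L_d|+1.
\end{equation}

It remains to count. Since $D(L_0)$ is a chain with $m$ elements, $L_1$ is the $m\times m$ grid. Its down-sets correspond to their staircase boundaries, of which there are $\binom{2m}{m}\leq2^{2m-1}$. Hence $4|L_2|\leq2^{4m}$. For $k\geq2$, counting all pairs of subsets of $L_k$ gives
$$4|L_{k+1}|\leq4\cdot4^{|L_k|}\leq2^{4|L_k|}.$$
It follows that $|L_d|+1\leq4|L_d|\leq\twr_d(4m)$.
\end{proof}

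\section{Concluding remarks}

Inequality \eqref{bound} holds for all $n>d\geq1$. The table lists what it gives, and where each bound, or its asymptotic form, was first obtained.

\begin{center}
\renewcommand*\arraystretch{1.5}
\begin{tabular}{|c|c|c|}
\hline
dimension & upper bound from \eqref{bound} & earlier source\\\hline
$d=1$ & $(n-1)^2+1$ & Theorem \ref{es1}\\
$d=2$ & $\binom{2n-4}{n-2}^2+1$ & Theorems \ref{es1} and \ref{es2} combined\\
$d\geq3$ & $\twr_d(4(n-d))$ & Suk \cite{suk}\\
\hline
\end{tabular}
\end{center}

\noindent Theorem \ref{es2} is recovered exactly as well. If planar points are listed from left to right, then every edge has sign $+$, so $\lambda_-$ is always empty and at most $\binom{2n-4}{n-2}$ labels occur.

The proof also covers a stronger notion from \cite{emrs}. A sequence in $\R^d$ is \emph{super-order-type homogeneous} if its projection to the first $k$ coordinates is order-type homogeneous for every $1\leq k\leq d$. Let $\ot^*_d(n)$ be the corresponding Ramsey function, for sequences in which all these projections are in general position. In Section 2, read ``mixed'' as ``one of these $d$ projections is mixed.'' This property again survives small perturbations and never holds in $\R^0$. Lemma \ref{slopes} remains true: the first coordinates of the $p_j$ are monotone, so the mixed projection has $k\geq2$, and the original lemma shows that the projection of $(q_1,\ldots,q_r)$ to the first $k-1$ coordinates is mixed. The rest of the proof is unchanged. Together with the lower bound $\ot^*_d(n)\geq\twr_d(n-d)$ of \cite{emrs}, this gives
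$$\twr_d(n-d)\leq\ot^*_d(n)\leq\twr_d(4(n-d))\qquad\text{for all } n>d\geq2.$$

\begin{thebibliography}{99}

\bibitem{bmp} I. B\'ar\'any, J. Matou\v{s}ek, and A. P\'or, Curves in $\R^d$ intersecting every hyperplane at most $d+1$ times, \emph{J. Eur. Math. Soc.} \textbf{18} (2016), 2469--2482.

\bibitem{cp} W. Chen and C. Pohoata, Above and below, arXiv:2605.27061 (2026).

\bibitem{ck} V. Chv\'atal and J. Koml\'os, Some combinatorial theorems on monotonicity, \emph{Canad. Math. Bull.} \textbf{14} (1971), 151--157.

\bibitem{cfpss} D. Conlon, J. Fox, J. Pach, B. Sudakov, and A. Suk, Ramsey-type results for semi-algebraic relations, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 5043--5065.

\bibitem{em} M. Eli\'a\v{s} and J. Matou\v{s}ek, Higher-order Erd\H os--Szekeres theorems, \emph{Adv. Math.} \textbf{244} (2013), 1--15.

\bibitem{emrs} M. Eli\'a\v{s}, J. Matou\v{s}ek, E. Rold\'an-Pensado, and Z. Safernov\'a, Lower bounds on geometric Ramsey functions, \emph{SIAM J. Discrete Math.} \textbf{28} (2014), 1960--1970; arXiv:1307.5157.

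\bibitem{er} P. Erd\H os and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) \textbf{2} (1952), 417--439.

\bibitem{es} P. Erd\H os and G. Szekeres, A combinatorial problem in geometry, \emph{Compos. Math.} \textbf{2} (1935), 463--470.

\bibitem{fpss} J. Fox, J. Pach, B. Sudakov, and A. Suk, Erd\H os--Szekeres-type theorems for monotone paths and convex bodies, \emph{Proc. London Math. Soc.} \textbf{105} (2012), 953--982.

\bibitem{he} C. C. Harner and R. C. Entringer, Arc colorings of digraphs, \emph{J. Combin. Theory Ser. B} \textbf{13} (1972), 219--225.

\bibitem{ks} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}, Interscience, New York, 1966.

\bibitem{ms} G. Moshkovitz and A. Shapira, Ramsey theory, integer partitions and a new proof of the Erd\H os--Szekeres theorem, \emph{Adv. Math.} \textbf{262} (2014), 1107--1129.

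\bibitem{pr} S. Poljak and V. R\"odl, On the arc-chromatic number of a digraph, \emph{J. Combin. Theory Ser. B} \textbf{31} (1981), 190--198.

\bibitem{rtwz} D. Rorabaugh, C. Tardif, D. Wehlau, and I. Zaguia, Iterated arc graphs, arXiv:1610.01259 (2016).

\bibitem{seid} A. Seidenberg, A simple proof of a theorem of Erd\H os and Szekeres, \emph{J. London Math. Soc.} \textbf{34} (1959), 352.

\bibitem{suk} A. Suk, A note on order-type homogeneous point sets, \emph{Mathematika} \textbf{60} (2014), 37--42; arXiv:1305.5934.

\end{thebibliography}
\end{document}
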